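\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Parallel edges and unstable syzygy bundles]{Parallel edges and unstable syzygy bundles on toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Devey, Hering, Jochemko and S\"u\ss{} on the instability of syzygy bundles on smooth toric surfaces. It rests on the fact that a convex polygon with two parallel edges contains a parallelogram of full height on the shorter one. We also find a single polarisation that destabilises the syzygy bundles of all positive powers of a given ample line bundle.
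\end{abstract}

\maketitle

We work over an algebraically closed field of any characteristic. A globally generated line bundle $\cO(D)$ on a smooth projective variety $X$ has a \emph{syzygy bundle} $M_D$, the kernel of its evaluation map:
\begin{equation}\label{eq:M}
0\to M_D\to H^0(X,\cO(D))\otimes\cO_X\to\cO(D)\to 0.
\end{equation}

These bundles govern the equations of projective embeddings, which is one reason to study their slope stability, see for instance \cite{Butler}. If $D$ is ample and $d\gg0$, then $M_{dD}$ is stable with respect to $D$. This is due to Ein, Lazarsfeld and Mustopa \cite{ELM} for surfaces and to Rekuski \cite{Rekuski} in higher dimension. Whether the same holds for every polarisation was asked in \cite[Problem 2.5]{ELM}. Devey, Hering, Jochemko and S\"u\ss{} gave a negative answer, and the aim of this note is a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 2]{DHJS}}]\label{thm:main}
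Let $D$ be an ample divisor on a smooth projective toric surface $X$ which is neither $\bP^2$ nor $\bP^1\times\bP^1$. Then there are an ample divisor $A$ and a positive integer $d_0$ such that $M_{dD}$ fails to be $A$-stable, and even $A$-semistable, for all $d\geq d_0$.
\end{theorem}

A few more lines remove the restriction on $d$.

\begin{theorem}\label{thm:all}
Every surface $X$ as in Theorem~\ref{thm:main} has a ruling $X\to\bP^1$ whose general fibre $F$ has the following property. For each ample divisor $D$ and each sufficiently large integer $m$, none of the bundles $M_{dD}$, $d\geq1$, is semistable with respect to $D+mF$.
\end{theorem}

The proof in \cite{DHJS} derives a numerical obstruction to stability from Kodaira vanishing and Riemann--Roch, and then splits into two cases. Hirzebruch surfaces are handled by an explicit computation. In Picard number at least three the argument uses that negative curves generate the effective cone, and estimates the nef threshold of $D$ along a generator of least degree. Here one comparison of areas, shown in Figure~\ref{fig}, replaces both cases, and a count of lattice points gives the slopes. The further results of \cite{DHJS}, on the range of destabilising polarisations of Hirzebruch surfaces and on some non-toric surfaces, are neither used nor reproved.

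We take from \cite{DHJS} the idea of testing stability on subsheaves $M_{dD-S}$ for a polarisation near the boundary of the nef cone. Subsheaves of this kind occur earlier in \cite{Butler} and, for families of monomials, in \cite{Brenner}. Polarisations close to a fibre are a classical tool on ruled surfaces \cite[Chapter 6]{Friedman}, and edge lengths of polygons are used in \cite{HNS} to decide the stability of tangent bundles. What we add is the choice of $S$ and $A$ from a pair of parallel edges.

\section*{Proofs of the theorems}

On a surface with an ample divisor $A$, a coherent sheaf $\cF$ of positive rank has slope $\mu_A(\cF)=c_1(\cF)\cdot A/\rk\cF$. A vector bundle is $A$-semistable if no nonzero subsheaf has larger slope, and stable bundles are semistable. By \eqref{eq:M}, the bundle $M_D$ has first Chern class $-D$ and rank $h^0(\cO(D))-1$.

Let $X$ be a smooth projective toric surface, with invariant curves $D_\rho$ and corresponding primitive ray generators $u_\rho\in\bZ^2$. We use the following textbook facts.
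\begin{enumerate}
\item[(a)] Every divisor is linearly equivalent to one of the form $D=\sum a_\rho D_\rho$, and $H^0(X,\cO(D))$ has a basis of characters indexed by the lattice points of
\[
P_D=\{p\in\bR^2 : \langle p,u_\rho\rangle\geq-a_\rho\text{ for all }\rho\}.
\]
If $D$ is ample, then $\cO(D)$ is globally generated and $P_D$ is a lattice polygon whose inner normal fan is the fan of $X$ \cite[Section 3.4]{Fulton}.
\item[(b)] The surface $X$ arises from $\bP^2$ or a Hirzebruch surface by successive blow-ups of torus fixed points \cite[Section 2.5]{Fulton}.
\end{enumerate}

From now on $X$ and $D$ are as in Theorem~\ref{thm:main}, with $D$ invariant, and $P=P_D$. Translating $P$ by a lattice vector does not change the class of $D$.

\begin{lemma}\label{lem:area}
After a change of lattice basis and a lattice translation, $P$ lies in a strip $0\leq y\leq h$, has a bottom edge $[0,\ell]\times\{0\}$ and a top edge on the line $y=h$, and satisfies
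\[
\area(P)>\ell h.
\]
\end{lemma}

\begin{proof}
The fan of a Hirzebruch surface, in particular that of the blow-up of $\bP^2$ at a fixed point, contains two opposite rays. Blowing up only adds rays, so by (b) the fan of $X$ contains such a pair too. Choose the basis so that these rays are spanned by $\pm(0,1)$. Then $P$ has two horizontal edges. After a reflection and a translation, the bottom edge is $[0,\ell]\times\{0\}$ and the top edge, at height $h$, is at least as long.

The top edge thus contains a translate of the bottom edge. By convexity, $P$ contains the parallelogram between these two segments, which has area $\ell h$. If this were all of $P$, the ray generators would be $\pm u,\pm v$, with $u,v$ a lattice basis by smoothness, and $X$ would be $\bP^1\times\bP^1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[black!15] (0,0)--(2,0)--(3,3)--(1,3)--cycle;
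\draw[dashed] (0,0)--(1,3) (2,0)--(3,3);
\draw[thick] (0,0)--(2,0)--(3,1)--(3,3)--(-1,3)--(-1,1)--cycle;
\foreach \x in {-1,...,3} \foreach \y in {0,...,3} \fill (\x,\y) circle (1.3pt);
\node[below] at (1,-0.05) {$\ell$};
\node at (-0.4,1.6) {$P$};
\draw[<->] (3.7,0)--(3.7,3) node[midway,right] {$h$};
\end{tikzpicture}
\caption{The inequality $\area(P)>\ell h$.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Place $P$ as in Lemma~\ref{lem:area}, and let $S$ and $S'$ be the invariant curves of the bottom and top edges. Their coefficients in $D$ are $0$ and $h$. No cone of the fan crosses the vertical axis, so projection to the first coordinate induces a ruling $\pi\colon X\to\bP^1$. The curves $S$ and $S'$ are sections of $\pi$, and all other invariant curves lie in fibres. Hence a general fibre $F$ satisfies
\[
F\cdot S=1,\qquad F\cdot D=h.
\]
As $F$ is nef, $A=D+mF$ is ample for every integer $m\geq0$.

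Let $d$ be so large that $\cO(dD-S)$ is globally generated. The inclusion $\cO(dD-S)\subset\cO(dD)$ commutes with evaluation, so $M_{dD-S}\subset M_{dD}$. The quotient $Q_d$ has first Chern class $-S$. It has rank $d\ell+1$, because the lattice points of $P_{dD-S}=dP\cap\{y\geq1\}$ are those of $dP$ minus the bottom row. With $r_d=\rk M_{dD}=\#(dP\cap\bZ^2)-1$ we get
\[
\mu_A(Q_d)=-\frac{A\cdot S}{d\ell+1},\qquad \mu_A(M_{dD})=-\frac{d\,A\cdot D}{r_d}.
\]
So $\mu_A(Q_d)<\mu_A(M_{dD})$ if and only if
\begin{equation}\label{eq:test}
\frac{A\cdot D}{A\cdot S}<\frac{r_d}{d(d\ell+1)}.
\end{equation}
The left side depends only on $m$, and tends to $(F\cdot D)/(F\cdot S)=h$ as $m\to\infty$. The right side depends only on $d$, and tends to $\area(P)/\ell$ as $d\to\infty$, since $r_d/d^2\to\area(P)$. By Lemma~\ref{lem:area} the first limit is smaller than the second.

We can therefore choose $m_0$ and $d_0$ such that, for all $m\geq m_0$ and $d\geq d_0$, the bundle $M_{dD-S}$ is defined and nonzero and \eqref{eq:test} holds. The slope of $M_{dD}$ is the average of the slopes of $M_{dD-S}$ and $Q_d$, weighted by their ranks. Hence $\mu_A(M_{dD-S})>\mu_A(M_{dD})$.
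\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The class of $F$ depends only on the pair of opposite rays, which can be chosen independently of $D$. The previous proof covers all $m\geq m_0$ and $d\geq d_0$, so finitely many values of $d$ remain. Fix one of them.

The lattice points $(0,0)$ and $(1,0)$ of $dP$ give sections $s_0,s_1$ of $\cO(dD)$ whose ratio is the rational function $\pi$. Thus $s_1/s_0=t_1/t_0$, where $t_0,t_1\in H^0(X,\cO(F))$ are the pullbacks of the coordinates of $\bP^1$. The relation $s_0\otimes t_1-s_1\otimes t_0$ is a nonzero section of $M_{dD}\otimes\cO(F)$, that is, an inclusion $\cO(-F)\subset M_{dD}$. For $A=D+mF$ we have, as $F^2=0$,
\[
\mu_A(\cO(-F))=-h,\qquad \mu_A(M_{dD})=-\frac{d\,(D^2+mh)}{r_d}.
\]
So $\cO(-F)$ destabilises $M_{dD}$ for all large $m$.
\end{proof}

\begin{example}
Let $X$ be the blow-up of $\bP^2$ at a point, with $H$ the pullback of a line and $E$ the exceptional curve, and let $D=6H-E$. Then $P$ has vertices $(0,0)$, $(1,0)$, $(6,5)$, $(0,5)$, and $S=E$, $F=H-E$. The bundle $\cO(dD-E)$ is globally generated for all $d\geq1$, and the right side of \eqref{eq:test} is $(35d+17)/(2d+2)\geq13$. For $A=D+3F$ the left side is $25/2$, so this polarisation destabilises every $M_{dD}$. The test \eqref{eq:test} applies to any ample $A$. For $A=-K_X$ its left side is $17$, and we recover the bound $d>17$ of \cite[Proposition 1]{DHJS}.
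\end{example}

\begin{remark}
The proof of Theorem~\ref{thm:main} extends to an ample divisor $D$ on a smooth projective toric variety $X$ of dimension $n\geq3$, with slopes taken against $A^{n-1}$. Assume that a lattice projection $\bZ^n\to\bZ^{n-1}$ induces a morphism $\pi$ from $X$ to a projective toric variety $Y$, and that $X$ is not a product with a factor $\bP^1$. The kernel of the projection gives two opposite rays, hence two parallel facets of $P$ at some lattice distance $h$. Let $\ell$ be the smaller of their volumes, and $S$ the corresponding divisor. By the Brunn--Minkowski inequality, every slice between the two facets has volume at least $\ell$. If all slices had volume $\ell$, its equality case would make the facets translates of each other. Then $P$ would be the prism between them, and $X\cong S\times\bP^1$ by smoothness. So $\vol(P)>\ell h$. For $A=D+m\pi^*H$ with $H$ ample on $Y$, the class $(\pi^*H)^{n-1}$ is a positive multiple of a general fibre, and we conclude as before from
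\[
\lim_{m\to\infty}\frac{A^{n-1}\cdot D}{A^{n-1}\cdot S}=h<\frac{\vol(P)}{\ell}=\lim_{d\to\infty}\frac{\rk M_{dD}}{d\,\rk Q_d}.
\]
\end{remark}

\end{document}
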